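\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\cs}{\mathrm{csupp}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\JS}{\mathrm{JS}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\HH}{\mathcal H}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Uniqueness of twisted linear periods]{Uniqueness of twisted linear periods for non-Archimedean general linear groups}
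\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-Archimedean local field of any characteristic and let $G_n=\GL_n(F)$. We prove that
\[ \dim \Hom_{G_p\times G_q}(\pi,\mu)\leq 1 \]
for every irreducible smooth representation $\pi$ of $G_{p+q}$ and every character $\mu$ of $G_p\times G_q$. This removes the exceptional characters from the theorem of Chen and Sun, and it allows arbitrary $p$ and $q$.

The result follows from a multiplicity one theorem for standard modules in the Bump-Friedberg model, valid at every value of the parameters. We obtain the same for the Jacquet-Shalika model of $G_{2N}$.

The proof adapts Chan's use of the left and right Bernstein-Zelevinsky filtrations in the quotient branching law. That induction breaks down at an exceptional character. Two further reductions then complete it: one makes the two blocks equal in size, and the other moves the character into general position.
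\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction}

\section{Background}

Let $F$ be a non-Archimedean local field and let $G_n=\GL_n(F)$. Representations are smooth and complex. For $n=p+q$, embed $G_p\times G_q$ in $G_n$ as block diagonal matrices. If $\mu$ is a character of this subgroup and $\pi$ is a representation of $G_n$, an element of $\Hom_{G_p\times G_q}(\pi,\mu)$ is called a {\it twisted linear period}. The uniqueness problem asks whether
\begin{equation}\label{eqn question}
 \dim\Hom_{G_p\times G_q}(\pi,\mu)\leq 1
\end{equation}
for all irreducible $\pi$ and all $\mu$. The twist is essential in applications. In the integrals of Friedberg-Jacquet \cite{FJ93} and Bump-Friedberg \cite{BF90}, the complex variables of the $L$-functions are carried by the character, so uniqueness at a given point means uniqueness for a given $\mu$.

The following cases were known. In (1)--(4), take $F$ of characteristic zero.
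\begin{enumerate}
\item For trivial $\mu$, the bound (\ref{eqn question}) is the theorem of Jacquet-Rallis \cite{JR96}. Its Archimedean analogue is due to Aizenbud-Gourevitch \cite{AG09}.
\item For $\min(p,q)=1$ and any $\mu$, it is a special case of the theorem of Aizenbud-Gourevitch-Rallis-Schiffmann \cite{AGRS10}, which Chan \cite{Ch23} extended to standard modules.
\item For $p=q$, Chen-Sun \cite{CSu20} prove it for all but finitely many $\mu$. They deduce the uniqueness of twisted Shalika periods.
\item For $q=p+1$, Lu \cite{Lu20} proves it under a similar restriction on $\mu$.
\item For the models underlying the Bump-Friedberg and Jacquet-Shalika integrals, uniqueness for a parameter in general position is proved by Matringe \cite{Ma15} and Cogdell-Matringe \cite{CM15}. This suffices for the local functional equations.
\end{enumerate}

The proofs of (3) and (4) use invariant distributions, and they give no information at the excluded characters. To our knowledge, (\ref{eqn question}) has remained open for general $\mu$ as soon as $\min(p,q)\geq 2$. We prove it for all $p$, $q$ and $\mu$, and for $F$ of any characteristic, including $2$.

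The existence of a period is a separate question. For that, see Yang \cite{Ya22} on unitary representations, and the recent papers \cite{DS26,Sh26} on subgroups of type $(1,n-1)$ in inner forms.

Our method comes from Chan's work on the restriction from $G_{n+1}$ to $G_n$ \cite{Ch22b,Ch23}. There one replaces an irreducible representation by its standard module and removes an extreme segment. This is done from the left or from the right, on whichever side the unwanted layers of the Bernstein-Zelevinsky (BZ) filtration vanish. Linear periods are not studied in those papers.

\section{The periods}

\subsection{Basic notations}\label{ss notations}

Let $\nu=|\det|_F$. A character of $F^\times$ is viewed as a character of each $G_n$ through the determinant. Fix a non-trivial additive character $\psi$ of $F$. Write $\mathcal S(X)$ for the space of locally constant, compactly supported functions on $X$. The symbol $\times$ denotes normalized induction from a block upper triangular parabolic subgroup.

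For an irreducible representation $\tau$ of $G_m$ with $m\geq1$, the {\it exponent} $e(\tau)$ is the real number such that $\nu^{-e(\tau)}\tau$ has unitary central character.

We use the segments $\Delta=[a,b]_\rho=\{\nu^a\rho,\ldots,\nu^b\rho\}$ of \cite{Ze80}, and write $a(\Delta)=\nu^a\rho$ and $b(\Delta)=\nu^b\rho$. Let $\St(\Delta)$ be the generalized Steinberg representation. Its exponent is the average of $e(a(\Delta))$ and $e(b(\Delta))$. We say that $\Delta$ {\it precedes} $\Delta'$ if they are linked and $b(\Delta')\cong\nu^jb(\Delta)$ with $j>0$.

A {\it standard module} is a product
\[ \lambda=\St(\Delta_1)\times\cdots\times\St(\Delta_r) \]
in which $\Delta_i$ does not precede $\Delta_j$ for $i<j$. Up to isomorphism, it depends only on the multiset of segments. Its cuspidal support is denoted by $\cs(\lambda)$. We need three known facts.
\begin{enumerate}
\item[(F1)] Every irreducible representation is a quotient of a standard module (the Langlands classification).
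\item[(F2)] \cite[Section 9]{Ze80} The non-zero normalized Jacquet modules of $\St([a,b]_\rho)$ for maximal standard parabolic subgroups are the $\St([j,b]_\rho)\boxtimes\St([a,j-1]_\rho)$. The non-zero BZ derivatives are the $\St([j,b]_\rho)$ with $a\leq j\leq b+1$. The last of these is the representation $\mathbb C$ of $G_0$.
\item[(F3)] \cite{BLM13} Let $\zeta$ be a character of $G_k$. If the segment $\cs(\zeta)$ meets $\Delta$, then $\zeta\times\St(\Delta)$ is irreducible, and hence isomorphic to $\St(\Delta)\times\zeta$.
\end{enumerate}

Let $\theta(g)={}^tg^{-1}$. We have $\theta(\pi_1\times\pi_2)\cong\theta(\pi_2)\times\theta(\pi_1)$ and $\theta(\St([a,b]_\rho))\cong\St([-b,-a]_{\theta(\rho)})$. So $\theta$ preserves standard modules and changes the sign of all exponents.

\subsection{Linear, Bump-Friedberg and Jacquet-Shalika periods}\label{ss periods}

A {\it datum} is a tuple $\dd=(p,q,\mu_1,\mu_2)$, where $p,q\geq0$ and $\mu_1,\mu_2$ are characters of $F^\times$. Given $\dd$, let $V=V_1\oplus V_2$ with $\dim V_1=p$ and $\dim V_2=q$. Put $n=p+q$ and $H=\GL(V_1)\times\GL(V_2)$. Every character of $H$ has the form $\mu=\mu_1\boxtimes\mu_2$.

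Let $\Omega=\mathcal S(V_1^*)$, with $\GL(V_2)$ acting trivially and $h\in\GL(V_1)$ acting by
\[ (h\Phi)(\xi)=|\det h|^{1/2}\,\Phi(\xi\circ h). \]
The Fourier transform identifies $\Omega$ with $\mathcal S(V_1)$, where the action is $|\det h|^{-1/2}\Phi(h^{-1}v)$. In particular $\theta(\Omega)\cong\Omega$.

\begin{definition}
For a representation $\pi$ of $\GL(V)$, set
\[ \Lin_\dd(\pi)=\Hom_H(\pi,\mu),\qquad \BF_\dd(\pi)=\Hom_H(\pi\otimes\Omega,\mu). \]
Suppose $p=q=N$ and identify $V_1$ with $V_2$. Let $U=\Hom(V_2,V_1)$ be the unipotent radical of the stabilizer of $V_1$, and let $\psi_U(x)=\psi(\mathrm{tr}\,x)$. For a character $\eta$ of the diagonal subgroup $G_N\subset H$, set
\[ \Sh(\pi,\eta)=\Hom_{G_N}(\pi_{U,\psi_U},\eta),\qquad \JS(\pi,\eta)=\Hom_{G_N}(\pi_{U,\psi_U}\otimes\Omega,\eta). \]
Here $\pi_{U,\psi_U}$ is the space of twisted coinvariants, without normalization.
\end{definition}

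Evaluation of $\Phi$ at $0$ gives injections
\begin{equation}\label{eqn evaluation}
 \Lin_{(p,q,\mu_1,\mu_2)}(\pi)\hookrightarrow\BF_{(p,q,\nu^{1/2}\mu_1,\mu_2)}(\pi),\qquad \Sh(\pi,\eta)\hookrightarrow\JS(\pi,\nu^{1/2}\eta).
\end{equation}
With $\theta(\dd)=(p,q,\mu_1^{-1},\mu_2^{-1})$, we also have
\begin{equation}\label{eqn theta}
 \Lin_\dd(\pi)\cong\Lin_{\theta(\dd)}(\theta(\pi)),\qquad \BF_\dd(\pi)\cong\BF_{\theta(\dd)}(\theta(\pi)).
\end{equation}

\section{Main results and techniques}

\subsection{Main results}

\begin{theorem}[=Theorem \ref{thm upper bound}+Proposition \ref{prop nonvanishing}]\label{thm main BF}
Let $\dd=(p,q,\mu_1,\mu_2)$ be any datum and let $\lambda$ be a standard module of $G_{p+q}$. Then $\dim\BF_\dd(\lambda)\leq1$. Equality holds if $p-q\in\{0,1\}$.
\end{theorem}

By (F1) and (\ref{eqn evaluation}), this answers the uniqueness problem.

\begin{theorem}\label{thm main linear}
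Let $\pi$ be a quotient of a standard module of $G_{p+q}$, for instance an irreducible representation. Then $\dim\Hom_{G_p\times G_q}(\pi,\mu)\leq1$ for every character $\mu$.
\end{theorem}

\begin{theorem}[=Proposition \ref{prop JS}+Corollary \ref{cor JS nonzero}]\label{thm main JS}
Let $\lambda$ be a standard module of $G_{2N}$ and let $\eta$ be any character. Then $\JS(\lambda,\eta)\cong\mathbb C$. Consequently $\JS(\pi,\eta)$ and $\Sh(\pi,\eta)$ have dimension at most one for every quotient $\pi$ of $\lambda$.
\end{theorem}

We add some comments.
\begin{itemize}
\item There is no assumption of genericity or unitarity, on the representation or on the character.
\item The proof does not use \cite{JR96}, \cite{CSu20} or \cite{AGRS10}. The uniqueness statement it rests on is that of Whittaker models, through (F2).
\item Archimedean fields are not treated here. We also do not decide which irreducible representations carry a period.
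\end{itemize}

\subsection{Examples}

Take $p=q=1$.
\begin{enumerate}
\item The order in a standard module matters. The representation $\nu^{-1/2}\times\nu^{1/2}$ is the space of smooth functions on the projective line. Evaluation at $0$ and evaluation at $\infty$ are two independent $H$-invariant functionals.
\item Counting orbits is not enough. Let $\lambda=\nu^{s-1/2}\times\nu^{1/2-s}$ with $s\geq1/2$, and let $\mu=\nu^s\boxtimes\nu^{-s}$. Both the open $H$-orbit and one closed $H$-orbit on the projective line carry a $\mu$-equivariant functional. So the geometric lemma gives only the bound $2$. This coincidence, in higher rank, is the main difficulty below.
\end{enumerate}

\subsection{Techniques}

The first two techniques are borrowed. The last two are what we add to the induction.
\begin{enumerate}
\item {\bf BZ theory for linear periods.} Each application of the functor $\Phi^+$ turns blocks of sizes $(p,q)$ into blocks of sizes $(q,p-1)$. This is due to Matringe \cite{Ma14,Ma15}.
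\item {\bf Standard trick and left-right filtrations.} An extreme segment of a standard module contributes only through its Whittaker functional, and so it can be removed. We follow Chan \cite{Ch22a,Ch22b,Ch23}. The use of both sides goes back to Chan-Savin \cite{CS21}, and there are earlier reductions of this kind in \cite{GGP12,MW12}. The factor $\Omega$ is what makes our family of periods stable under this step.
\item {\bf Changing the character.} For $p=q$, we treat the character as the extreme object when it lies beyond the cuspidal support, and we replace it by one in general position. The comparison passes through the Shalika subgroup. Relations between Shalika and linear periods appear in \cite{FJ93,JR96,CSu20}. What we need is an injection at a prescribed character, under a condition on the cuspidal support.
\item {\bf Balancing the blocks.} For $p\neq q$, we multiply by a character of $G_{|p-q|}$ and use a closed orbit. When the standard trick is blocked, the product is still a quotient of a standard module, and (3) applies to it.
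\end{enumerate}

\section{Outline of proofs}\label{s outline}

Twisting $\pi$, $\mu_1$ and $\mu_2$ by the same real power of $\nu$ does not change $\BF_\dd(\pi)$. So it is enough to consider data of the following kind.

\begin{definition}\label{def critical}
A datum $\dd$ is {\it normalized} if $e(\mu_1)+e(\mu_2)=0$. In that case put
\[ c=e(\mu_1),\qquad \epsilon=\frac{p-q}2-\frac14 . \]
The {\it critical values} of $\dd$ are the four numbers $\pm c\pm\epsilon-\frac34$. The largest of them is
\[ t(\dd)=|c|+|\epsilon|-\tfrac34 . \]
For a standard module $\lambda$ of $G_n$ with $n\geq1$, put $R(\lambda)=\max\{|e(\rho)|:\rho\in\cs(\lambda)\}$.
\end{definition}

If $R(\lambda)$ is not a critical value, the standard trick bounds $\dim\BF_\dd(\lambda)$ by the dimension of a space of the same kind for a smaller group (Proposition \ref{prop standard trick}). The critical values do not change in this step. This proves the bound for characters in general position (Corollary \ref{cor good}), and from that we get the bound for $\JS$ (Proposition \ref{prop JS}).

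For an arbitrary character, we apply the standard trick as long as $R(\lambda)>t(\dd)$. When $R(\lambda)\leq t(\dd)$, we pass to blocks of equal size (Section \ref{s balancing}). The resulting space embeds in a space $\JS$ for a standard module (Section \ref{s changing}), where the bound is already known.

\part{The standard trick for the Bump-Friedberg model}

Section \ref{s BZ} sets up the filtration. Sections \ref{s steinberg} and \ref{s removing} show that only its last layer contributes, unless a critical value is met.

\section{The Bernstein-Zelevinsky filtration}\label{s BZ}

\subsection{Conventions}

We write $\ind$ for compact induction without normalization. We write $\delta_K$ for the modulus character of $K$. For the groups below it is the absolute value of the determinant of the adjoint action on the unipotent radical.

Let $\HH_i(K,-)$ be smooth homology, so that $\Hom_K(\sigma,\mu)$ is dual to $\HH_0(K,\sigma\otimes\mu^{-1})$. We use the following standard properties (see \cite{BD08}).
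\begin{enumerate}
\item[(H1)] If $K$ is closed in a unimodular group $H$, then $\HH_i(H,\ind_K^H\sigma)\cong\HH_i(K,\sigma\otimes\delta_K^{-1})$. In particular $\Hom_H(\ind_K^H\sigma,\mu)\cong\Hom_K(\sigma,\mu\delta_K)$.
\item[(H2)] If $K_0$ is a normal unipotent subgroup of $K$, then $\HH_i(K,\sigma)\cong\HH_i(K/K_0,\sigma_{K_0})$.
\item[(H3)] The centre of $K$ acts trivially on $\HH_i(K,\sigma)$.
\end{enumerate}

Sheaves are $l$-sheaves in the sense of \cite{BZ76}, and sections always have compact support. If there are finitely many orbits, the sections of an equivariant sheaf have a finite filtration. Its layers are compactly induced from the stalks.

\subsection{Bernstein-Zelevinsky functors}

For a vector space $V$ of dimension $n$, the group $M(V)=\GL(V)\ltimes V$ is the mirabolic subgroup of $G_{n+1}$. By Fourier transform, a representation $\sigma$ of $M(V)$ is $\nu^{1/2}$ times the space of sections of a $\GL(V)$-equivariant sheaf on $V^*$. The stalks are
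\[ \sigma(\xi)=\nu^{-1/2}\otimes\sigma_{V,\psi\circ\xi}. \]
Fix $\xi_0\neq0$ and let $V'=\ker\xi_0$. The stabilizer of $\xi_0$ in $\GL(V)$ is $M(V')$.

The functors of \cite{BZ77} are $\Psi^-\sigma=\sigma(0)$ and $\Phi^-\sigma=\sigma(\xi_0)$. The representations $\Psi^+\tau$ and $\Phi^+\sigma'$ correspond to the sheaves on $\{0\}$ and on $V^*\setminus\{0\}$ with stalks $\tau$ and $\sigma'$. There is an exact sequence
\[ 0\to\Phi^+\Phi^-\sigma\to\sigma\to\Psi^+\Psi^-\sigma\to0 . \]

For a representation $\tau$ of $\GL(V)$, the derivatives are $\tau^{(0)}=\tau$ and $\tau^{(k)}=\Psi^-(\Phi^-)^{k-1}(\tau|_{M(V')})$. Put
\[ \Gamma(\tau)=\ind_{\GL(V)}^{M(V)}(\nu^{-1/2}\tau)\cong\nu^{1/2}\tau\otimes\mathcal S(V^*). \]
Then $\Psi^-\Gamma(\tau)=\tau$ and $\Phi^-\Gamma(\tau)=\tau|_{M(V')}$. Hence
\begin{align}
 \tau|_{M(V')}&\ \text{ has layers }\ (\Phi^+)^{k-1}\Psi^+(\tau^{(k)}),\quad 1\leq k\leq n, \label{eqn layers restriction}\\
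 \Gamma(\tau)&\ \text{ has layers }\ (\Phi^+)^{k}\Psi^+(\tau^{(k)}),\quad 0\leq k\leq n. \label{eqn layers Gamma}
\end{align}
In both filtrations, the layer with $k=n$ is a subrepresentation.

\subsection{Products}

Let $W\subset V$ have dimension $m$, and let $Q$ be its stabilizer in $\GL(V)$. Write $\nu_W$ and $\nu_{V/W}$ for the absolute values of the two determinants on $Q$. For representations $\sigma$ of $M(W)$ and $\pi$ of $\GL(V/W)$, define
\[ \sigma\times\pi=\ind_{Q\ltimes W}^{M(V)}\bigl(\delta_Q^{1/2}\nu_{V/W}^{-1/2}\otimes(\sigma\boxtimes\pi)\bigr). \]
This is exact in $\sigma$. The next lemma is a form of \cite[Proposition 4.13]{BZ77}; see also \cite[Proposition 5.13]{Ch22a}. We include the proof to fix the normalizations.

\begin{lemma}\label{lem product}
\begin{enumerate}
\item $\Gamma(\tau)\times\pi\cong\Gamma(\tau\times\pi)$. In particular, $\Psi^+(\mathbb C)\times\pi\cong\Gamma(\pi)$ when $m=0$.
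\item $\Phi^+(\sigma)\times\pi\cong\Phi^+(\sigma\times\pi)$.
\item $\Psi^+(\tau)\times\pi$ is $\nu^{1/2}$ times the space of sections of the equivariant sheaf on the Grassmannian $\Gr_m(V)$ whose stalk at $W$ is
\[ \delta_Q^{1/2}\otimes(\tau\boxtimes\pi)\otimes\mathcal S(W^\perp). \]
A vector $v\in V$ acts by the function $\xi\mapsto\psi(\xi(v))$ on $W^\perp\subset V^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is induction in stages. For (3), induce first to $Q\ltimes V$ and take the Fourier transform on $V/W$.

For (2), again induce first to $Q\ltimes V$. Integration over $V/W$ has Jacobian $\nu_{V/W}$. So for any representation $\sigma_1$ of $M(W)$, the space $(\sigma_1\times\pi)(\xi)$ consists of the sections over $\Gr_m(V)$ of the sheaf with stalks $\delta_Q^{1/2}\otimes(\sigma_1(\xi|_W)\boxtimes\pi)$.

Take $\sigma_1=\Phi^+\sigma$. For $\xi=0$ we get zero. For $\xi=\xi_0$ only those $W$ with $\xi_0|_W\neq0$ occur, and they form one orbit of $M(V')$. The stabilizer is $Q'\ltimes W'$, where $W'=W\cap V'$ and $Q'$ is the stabilizer of $W'$ in $\GL(V')$. On this group $\delta_Q^{1/2}=\delta_{Q'}^{1/2}\nu_{V'/W'}^{-1/2}$. Thus $\Psi^-(\sigma_1\times\pi)=0$ and $\Phi^-(\sigma_1\times\pi)\cong\sigma\times\pi$, which proves (2).
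\end{proof}

\subsection{Periods for the mirabolic subgroup}

For a datum $\dd$ and a representation $\sigma$ of $M(V)$, set
\[ \Per_\dd(\sigma)=\Hom_{H\ltimes V_2}(\sigma,\ \mu_1\boxtimes\nu^{1/2}\mu_2), \]
where $V_2$ acts trivially on the target. If $p\geq1$, the {\it shift} of $\dd$ is
\[ \dd^{(1)}=(q,p-1,\mu_2,\mu_1). \]
Let $\dd^{(k)}$ be the $k$-fold shift. If it is not defined, all spaces attached to it are understood to be zero.

\begin{lemma}\label{lem periods}
\begin{enumerate}
\item $\Per_\dd(\Gamma(\tau))\cong\BF_\dd(\tau)$.
\item $\Per_\dd(\Psi^+\tau)\cong\Lin_{(p,q,\nu^{-1/2}\mu_1,\mu_2)}(\tau)$.
\item $\Per_\dd(\Phi^+\sigma)\cong\Per_{\dd^{(1)}}(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $V_2$-coinvariants restricts the sheaf from $V^*$ to $V_2^\perp=V_1^*$. This gives (1) and (2). It also gives (3) when $p=0$, both sides being zero.

Let $p\geq1$ and choose $\xi_0\in V_1^*$. Then $V'=V_2\oplus V_1'$ with $V_1'=V_1\cap V'$. The group $H$ is transitive on $V_1^*\setminus\{0\}$, with stabilizer
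\[ K=(\GL(V_2)\times\GL(V_1'))\ltimes V_1' , \]
and $\delta_K$ is the character $\nu$ of $\GL(V_1')$. By (H1),
\[ \Per_\dd(\Phi^+\sigma)\cong\Hom_K(\nu^{1/2}\sigma,\ \nu^{1/2}\mu_2\boxtimes\nu\mu_1)=\Hom_K(\sigma,\ \mu_2\boxtimes\nu^{1/2}\mu_1). \]
The last space is $\Per_{\dd^{(1)}}(\sigma)$.
\end{proof}

For a normalized datum, the shift and $\theta$ act on the numbers of Definition \ref{def critical} by
\begin{equation}\label{eqn invariants}
 \dd\mapsto\dd^{(1)}:\ (c,\epsilon)\mapsto(-c,-\epsilon),\qquad \dd\mapsto\theta(\dd):\ (c,\epsilon)\mapsto(-c,\epsilon).
\end{equation}
Both give normalized data with the same critical values.

\section{Linear periods of generalized Steinberg representations}\label{s steinberg}

The following statement is essentially due to Matringe \cite{Ma14,Ma15}. We give a proof that covers all characters and all fields.

\begin{lemma}\label{lem steinberg}
If $\Lin_\dd(\St(\Delta))\neq0$ and $p\neq q$, then $p+q=1$.
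\end{lemma}

\begin{proof}
We use induction on $p+q$. Exchanging the blocks, we may assume $p<q$. If $p=0$, then the generic representation $\St(\Delta)$ is a character, and so $q=1$. Suppose that $p\geq1$. We shall reach a contradiction.

Let $\tau=\St(\Delta)$ and $\dd_0=(q,p-1,\mu_2,\nu^{-1/2}\mu_1)$. Restriction to the subgroup $K$ in the proof of Lemma \ref{lem periods} shows that $\Per_{\dd_0}(\tau|_{M(V')})\neq0$. By (\ref{eqn layers restriction}) and Lemma \ref{lem periods}(3), there is $k\geq1$ such that
\[ \Per_{\dd_0^{(k-1)}}(\Psi^+(\tau^{(k)}))\neq0 . \]
The shifts of $\dd_0$ are
\[ (q-l,\ p-1-l,\ \mu_2,\ \nu^{-1/2}\mu_1)\quad\text{and}\quad(p-1-l,\ q-1-l,\ \nu^{-1/2}\mu_1,\ \mu_2),\qquad l\geq0. \]
The block sizes differ by $q-p+1\geq2$ in the first family, and by $q-p\geq1$ in the second.

So by Lemma \ref{lem periods}(2), $\tau^{(k)}$ has a linear period for two blocks of different sizes. By (F2), it is a generalized Steinberg representation whose segment ends in $b(\Delta)$. By induction, it is a representation of $G_1$. The datum must then be $(0,1,\nu^{-1/2}\mu_1,\mu_2)$, and hence $b(\Delta)=\mu_2$.

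The same argument for $\theta(\tau)$ and $\theta(\dd)$ gives $a(\Delta)=\mu_2$. Thus $\tau$ is a character of $G_1$. This contradicts $p+q\geq3$.
\end{proof}

\section{Removing a segment}\label{s removing}

\subsection{Vanishing of the other layers}

\begin{lemma}\label{lem vanishing}
Let $\dd$ be normalized. Let $\tau=\St(\Delta)$ be a representation of $G_m$ with $1\leq m\leq n$, and let $\pi$ be a standard module of $G_{n-m}$. Put $\beta=e(b(\Delta))$. Assume that
\begin{enumerate}
\item[(a)] $\beta+e(\rho)\neq-\frac12$ for every $\rho$ in $\Delta$ or in $\cs(\pi)$;
\item[(b)] $\beta\neq\pm(c+\epsilon)-\frac34$.
\end{enumerate}
Then $\Per_\dd(\Psi^+(\tau)\times\pi)=0$.
\end{lemma}

\begin{proof}
{\bf Step 1: Reduce to one orbit.}
Let $\nu_1$ be the character $\nu$ of $\GL(V_1)$. By Lemma \ref{lem product}(3), the space in question consists of the $(H,\mu)$-equivariant functionals on the sections of a sheaf on $\Gr_m(V)$. The stalk at $W$ is
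\[ E_W=\nu_1^{1/2}\delta_Q^{1/2}\otimes(\tau\boxtimes\pi)\otimes\mathcal S(W^\perp\cap V_1^*). \]

Given $W$, put $W_i=W\cap V_i$ and $m_i=\dim W_i$. Choose decompositions $V_i=W_i\oplus J_i\oplus C_i$ such that $W_i\oplus J_i$ is the projection of $W$ to $V_i$. Then $W=W_1\oplus W_2\oplus J$, where $J$ is the graph of an isomorphism $J_1\to J_2$. Moreover $W^\perp\cap V_1^*=C_1^*$. The pair $(m_1,m_2)$ determines the $H$-orbit of $W$, so there are finitely many orbits.

The stabilizer $H_W$ has Levi subgroup
\[ \GL(W_1)\times\GL(W_2)\times\GL(J)\times\GL(C_1)\times\GL(C_2), \]
where $\GL(J)$ acts on both $J_1$ and $J_2$. Its unipotent radical is the product of the unipotent radicals of the stabilizers of the two flags $W_i\subset W_i\oplus J_i\subset V_i$. That radical and the first three Levi factors act trivially on $C_1^*$.

By (H1), it suffices to show that $\Hom_{H_W}(E_W,\mu\delta_{H_W})=0$. Suppose that $\ell$ is a non-zero element of this space.

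\step{Step 2: The case $m_1+m_2>0$.}
The subgroup $\Hom(J_1,W_1)\times\Hom(J_2,W_2)$ acts trivially on $V/W$. It acts on $W$ as the unipotent radical of the stabilizer of $W_1\oplus W_2$. So $\ell$ factors through a Jacquet module of $\tau$. By (F2), the first factor of that Jacquet module is $\St(\Delta_1)$ with $b(\Delta_1)=b(\Delta)$.

The group $\GL(W_1)\times\GL(W_2)$ also acts trivially on $V/W$. On this group:
\begin{itemize}
\item $\delta_Q^{1/2}$ and the normalizing character of the Jacquet module multiply to $\nu^{(n-m_1-m_2)/2}$;
\item $\delta_{H_W}=\nu^{p-m_1}\boxtimes\nu^{q-m_2}$.
\end{itemize}
Therefore $\St(\Delta_1)$ has a non-zero linear period for the datum
\[ (m_1,\ m_2,\ \nu^{x-1/2}\mu_1,\ \nu^{-x}\mu_2),\qquad x=\tfrac12(p-q-m_1+m_2). \]

If $m_1=m_2$, comparing central characters gives $e(\St(\Delta_1))=-\frac14$. This means $\beta+e(a(\Delta_1))=-\frac12$, contrary to (a).

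If $m_1\neq m_2$, then $m_1+m_2=1$ by Lemma \ref{lem steinberg}. For $(m_1,m_2)=(1,0)$ we get
\[ \beta=c+\tfrac12(p-q)-1=c+\epsilon-\tfrac34 . \]
For $(m_1,m_2)=(0,1)$ we get
\[ \beta=-c-\tfrac12(p-q+1)=-c-\epsilon-\tfrac34 . \]
Both are contrary to (b).

\step{Step 3: The case $m_1=m_2=0$.}
Now $W=J$. The subgroup $\Hom(C_1,J_1)\times\Hom(C_2,J_2)$ acts trivially on $W$. It acts on $V/W$ as the unipotent radical of the stabilizer of $(J_1\oplus J_2)/J$. So $\ell$ factors through the Jacquet module of $\pi$ of type $(m,n-2m)$.

On $\GL(J)$, both $\delta_Q^{1/2}$ and the normalizing character of this Jacquet module equal $\nu^{(n-2m)/2}$, while $\delta_{H_W}=\nu^{n-2m}$. Hence some irreducible subquotient $\tau'\boxtimes\tau''$ of the normalized Jacquet module satisfies
\[ \Hom_{\GL(J)}(\nu^{1/2}\otimes\tau\otimes\tau',\ \mu_1\mu_2)\neq0 . \]
Thus $\tau'\cong\nu^{-1/2}\mu_1\mu_2\otimes\tau^\vee$. So $\cs(\pi)$ contains an element of exponent $-\beta-\frac12$, contrary to (a).
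\end{proof}

\subsection{Standard trick}

\begin{proposition}\label{prop standard trick}
Let $\dd$ be normalized and let $\lambda$ be a standard module of $G_n$ with $n\geq1$. Suppose that $R(\lambda)$ is not a critical value of $\dd$. Then either $\BF_\dd(\lambda)=0$, or there are a normalized datum $\dd_1$ and a standard module $\lambda_1$ of a smaller group such that:
\begin{enumerate}
\item $\dim\BF_\dd(\lambda)\leq\dim\BF_{\dd_1}(\lambda_1)$;
\item $\dd_1$ and $\dd$ have the same critical values;
\item $\cs(\lambda_1)$ is contained in $\cs(\lambda)$ or in $\cs(\theta(\lambda))$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{eqn theta}) and (\ref{eqn invariants}), we may apply $\theta$. So we may assume that $R(\lambda)$ is the largest exponent in $\cs(\lambda)$. Choose a segment $\Delta$ of $\lambda$ with $e(b(\Delta))=R(\lambda)$. It precedes no other segment. Hence $\lambda\cong\tau\times\lambda_1$, where $\tau=\St(\Delta)$ is a representation of some $G_m$ and $\lambda_1$ is standard.

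By (\ref{eqn layers Gamma}) and Lemma \ref{lem product}(1) and (2), $\Gamma(\lambda)$ has a filtration with layers
\[ (\Phi^+)^k\bigl(\Psi^+(\tau^{(k)})\times\lambda_1\bigr),\qquad 0\leq k\leq m . \]
Lemma \ref{lem periods} then gives
\[ \dim\BF_\dd(\lambda)\leq\sum_{k=0}^m\dim\Per_{\dd^{(k)}}\bigl(\Psi^+(\tau^{(k)})\times\lambda_1\bigr). \]

Let $k<m$. By (F2), $\tau^{(k)}$ is zero or is attached to a subsegment of $\Delta$ ending in $b(\Delta)$. Condition (a) of Lemma \ref{lem vanishing} holds, because $R(\lambda)+e(\rho)\geq0$ for all $\rho\in\cs(\lambda)$. Condition (b) holds by hypothesis and (\ref{eqn invariants}). So the $k$-th term vanishes.

For $k=m$ we have $\tau^{(m)}\cong\mathbb C$, and the term is $\dim\BF_{\dd^{(m)}}(\lambda_1)$. If $\dd^{(m)}$ is not defined, this is zero. Otherwise take $\dd_1=\dd^{(m)}$.
\end{proof}

\begin{corollary}\label{cor good}
Let $\dd$ be normalized and let $\lambda$ be a standard module. Suppose that $|e(\rho)|$ is not a critical value of $\dd$ for any $\rho\in\cs(\lambda)$. Then $\dim\BF_\dd(\lambda)\leq1$.
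\end{corollary}

\begin{proof}
For $n=0$ the space is $\mathbb C$. For $n\geq1$, Proposition \ref{prop standard trick} applies and preserves the hypothesis. Now use induction on $n$.
\end{proof}

\part{Proof of multiplicity one}

Sections \ref{s changing} and \ref{s balancing} give the two reductions needed when the standard trick is blocked. Section \ref{s upper bound} proves the upper bound, and Section \ref{s nonvanishing} shows that it is attained.

\section{Changing the character}\label{s changing}

In this section $p=q=N\geq1$.

\begin{lemma}\label{lem shalika}
Let $\lambda$ be a standard module of $G_{2N}$.
\begin{enumerate}
\item If $\nu^{1/2}\mu_2\notin\cs(\lambda)$, then $\BF_\dd(\lambda)$ embeds in $\JS(\lambda,\mu_1\mu_2)$.
\item For all but finitely many real numbers $s$,
\[ \BF_{(N,N,\nu^s\mu_1,\nu^{-s}\mu_2)}(\lambda)\cong\JS(\lambda,\mu_1\mu_2). \]
\end{enumerate}
\end{lemma}

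\begin{proof}
{\bf Step 1: Expand along $U$.}
The characters of $U$ are $\psi_y(x)=\psi(\mathrm{tr}(xy))$ with $y\in\Hom(V_1,V_2)$. So $\lambda$ is the space of sections of an $H$-equivariant sheaf on $\Hom(V_1,V_2)$, with stalks $\lambda_{U,\psi_y}$. The $H$-orbits are given by the rank of $y$. Hence $\lambda\otimes\Omega$ has a filtration with layers
\[ E_r=\ind_{H_y}^H(\lambda_{U,\psi_y}\otimes\Omega),\qquad r=\mathrm{rank}(y)=0,\ldots,N, \]
where $H_y$ is the stabilizer of $y$. The layer $E_N$ is a subrepresentation. For it $H_y$ is the diagonal $G_N$, and (H1) gives
\[ \Hom_H(E_N,\mu)\cong\JS(\lambda,\mu_1\mu_2). \]

\step{Step 2: Analyse the layers with $r<N$.}
Put $k=N-r$. Let $I$ be the image of $y$, and write $V_2=I\oplus C$ and $V_1=\ker y\oplus I'$. The group $H_y$ has Levi subgroup $\GL(\ker y)\times\GL(I)\times\GL(C)$. Its unipotent radical is $U_y=\Hom(I',\ker y)\times\Hom(C,I)$. The restriction of $\delta_{H_y}$ to $\GL(C)$ is $\nu^{-r}$.

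The character $\psi_y$ is trivial on $\Hom(C,V_1)\subset U$. The groups $\Hom(C,I)$ and $\GL(C)$ act trivially on $\Omega$. The groups $\Hom(C,V_1)$ and $\Hom(C,I)$ generate the unipotent radical $U'$ of the stabilizer of $V_1\oplus I$, which is a parabolic subgroup of type $(2N-k,k)$. Therefore, as a representation of $\GL(C)$, the space
\[ X=(\lambda_{U,\psi_y}\otimes\Omega)_{U_y}\otimes(\mu\delta_{H_y})^{-1} \]
is a quotient of a direct sum of copies of $\lambda_{U'}\otimes\nu^r\mu_2^{-1}$.

The normalizing character of the Jacquet module $\lambda_{U'}$ restricts to $\nu^{-(2N-k)/2}$ on $\GL(C)$. It follows that $X$ has a finite $\GL(C)$-filtration whose layers are direct sums of copies of representations
\begin{equation}\label{eqn constituents}
 \tau'\otimes\nu^{-k/2}\mu_2^{-1}.
\end{equation}
Here $\tau'$ runs through a finite set of irreducible representations of $G_k$. That set does not depend on $\mu$, and $\cs(\tau')\subset\cs(\lambda)$. By (H1) and (H2),
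\[ \HH_i(H,E_r\otimes\mu^{-1})\cong\HH_i(H_y/U_y,X). \]

\step{Step 3: Conclude.}
Suppose that $\Hom_H(E_r,\mu)\neq0$ for some $r<N$. Then one of the representations (\ref{eqn constituents}) is trivial, so $\tau'$ is the character $\nu^{k/2}\mu_2$ of $G_k$. Its cuspidal support contains $\nu^{1/2}\mu_2$. This proves (1).

For (2), replace $(\mu_1,\mu_2)$ by $(\nu^s\mu_1,\nu^{-s}\mu_2)$. Outside a finite set of $s$, none of the representations (\ref{eqn constituents}), for any $r<N$, has exponent zero. Let $z\in\GL(C)$ be the scalar given by a uniformizer. It is central in $H_y/U_y$, and on $X$ it is annihilated by a polynomial that does not vanish at $1$. By (H3), $\HH_i(H_y/U_y,X)=0$ for all $i$. The long exact sequence of homology now gives (2).
\end{proof}

\begin{proposition}\label{prop JS}
For every standard module $\lambda$ of $G_{2N}$ and every character $\eta$, we have $\dim\JS(\lambda,\eta)\leq1$.
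\end{proposition}

\begin{proof}
Replacing $(\lambda,\eta)$ by $(\nu^u\lambda,\nu^{2u}\eta)$ for a suitable real $u$, we may assume $e(\eta)=0$. The datum $(N,N,\nu^s\eta,\nu^{-s})$ is then normalized, with $c=s$. For all but finitely many real $s$, both Lemma \ref{lem shalika}(2) and Corollary \ref{cor good} apply to it.
\end{proof}

\begin{corollary}\label{cor balanced}
Let $\lambda$ be a standard module of $G_{2N}$ and let $\dd=(N,N,\mu_1,\mu_2)$. If at least one of $\nu^{1/2}\mu_2$ and $\nu^{-1/2}\mu_2$ is not in $\cs(\lambda)$, then $\dim\BF_\dd(\lambda)\leq1$.
\end{corollary}

\begin{proof}
In the first case, combine Lemma \ref{lem shalika}(1) and Proposition \ref{prop JS}. The second case becomes the first after applying (\ref{eqn theta}).
\end{proof}

\section{Balancing the blocks}\label{s balancing}

\subsection{A closed orbit}

\begin{lemma}\label{lem closed orbit}
Let $\dd=(p,q,\mu_1,\mu_2)$ with $k=|p-q|\geq1$, and let $N=\max(p,q)$. Define a character $\zeta$ of $G_k$ and a datum $\widetilde\dd$ by
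\[ \begin{array}{lll}
 \zeta=\mu_2, & \widetilde\dd=(N,N,\nu^{k/2}\mu_1,\nu^{-k/2}\mu_2) & \text{if } p>q,\\[2pt]
 \zeta=\nu^{1/2}\mu_1, & \widetilde\dd=(N,N,\nu^{-k/2}\mu_1,\nu^{k/2}\mu_2) & \text{if } p<q.
\end{array} \]
Then $\BF_\dd(\pi)$ embeds in $\BF_{\widetilde\dd}(\pi\times\zeta)$ for every representation $\pi$ of $G_n$.
\end{lemma}

\begin{proof}
Enlarge the smaller of $V_1$ and $V_2$ to dimension $N$. This gives $V\subset\widetilde V=\widetilde V_1\oplus\widetilde V_2$. Let $\widetilde H$, $\widetilde\Omega$ and $\widetilde\mu$ be the objects attached to $\widetilde\dd$. Let $Q$ be the stabilizer of $V$ in $\GL(\widetilde V)$. Then $K=Q\cap\widetilde H$ is a parabolic subgroup of $\widetilde H$, with Levi subgroup $H\times G_k$.

The $\widetilde H$-orbit of $V$ in $\Gr_n(\widetilde V)$ is closed. Restriction of sections to it is a surjection
\[ \pi\times\zeta\twoheadrightarrow\ind_K^{\widetilde H}\bigl(\delta_Q^{1/2}\otimes(\pi\boxtimes\zeta)\bigr). \]
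By (H1), the space
\begin{equation}\label{eqn closed orbit}
 \Hom_K\bigl(\delta_Q^{1/2}\otimes(\pi\boxtimes\zeta)\otimes\widetilde\Omega,\ \widetilde\mu\,\delta_K\bigr)
\end{equation}
therefore embeds in $\BF_{\widetilde\dd}(\pi\times\zeta)$.

We write characters of $\GL(V_1)\times\GL(V_2)\times G_k$ as triples. In both cases $\delta_Q^{1/2}=(\nu^{k/2},\nu^{k/2},\nu^{-n/2})$.

If $p>q$, then $\widetilde\Omega=\Omega$ and $\delta_K=(1,\nu^k,\nu^{-q})$. Hence
\[ \widetilde\mu\,\delta_K\,\delta_Q^{-1/2}=(\mu_1,\mu_2,\mu_2). \]
So (\ref{eqn closed orbit}) equals $\BF_\dd(\pi)$.

If $p<q$, then $\delta_K=(\nu^k,1,\nu^{-p})$. Hence
\[ \widetilde\mu\,\delta_K\,\delta_Q^{-1/2}=(\mu_1,\mu_2,\mu_1). \]
Realize $\widetilde\Omega$ on $\mathcal S(\widetilde V_1)$. Restriction of functions to $V_1$ is a $K$-equivariant surjection onto $\Omega\otimes(1,1,\nu^{-1/2})$. Since $\nu^{-1/2}\zeta=\mu_1$, the space (\ref{eqn closed orbit}) contains $\BF_\dd(\pi)$.
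\end{proof}

\subsection{Covering the product by a standard module}

\begin{lemma}\label{lem cover}
Let $\lambda$ be a standard module and let $\chi$ be a character of $F^\times$ with $\nu^{-1}\chi\notin\cs(\lambda)$. Let $\zeta$ be the character of $G_k$ with cuspidal support $\{\chi,\nu\chi,\ldots,\nu^{k-1}\chi\}$. Then $\lambda\times\zeta$ is a quotient of a standard module.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. A segment which precedes a segment beginning with $\chi$ must contain $\nu^{-1}\chi$. So we can write $\lambda\cong\lambda'\times\lambda''$, where $\lambda''$ is formed from the segments beginning with $\chi$, and $\lambda'$ is the standard module of the other segments. By the hypothesis, $\chi\notin\cs(\lambda')$.

By (F3), $\lambda''\times\zeta\cong\zeta\times\lambda''$. Also $\zeta$ is a quotient of $\zeta'\times\chi$, where $\zeta'$ is the character of $G_{k-1}$ with cuspidal support $\{\nu\chi,\ldots,\nu^{k-1}\chi\}$. By induction, $\lambda'\times\zeta'$ is a quotient of a standard module $\widetilde\lambda'$. Hence $\lambda\times\zeta$ is a quotient of
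\[ \widetilde\lambda'\times\chi\times\lambda'' . \]
All segments of $\chi\times\lambda''$ begin with $\chi$, and $\nu^{-1}\chi$ does not occur in this product. So the product is a standard module.
\end{proof}

\section{Proof of the upper bound}\label{s upper bound}

\begin{theorem}\label{thm upper bound}
For every datum $\dd$ and every standard module $\lambda$ of $G_{p+q}$, we have $\dim\BF_\dd(\lambda)\leq1$.
\end{theorem}

\begin{proof}
{\bf Step 1: Inductive setup.}
We may assume that $\dd$ is normalized. We use induction on $n=p+q$, the case $n=0$ being clear. Put $t=t(\dd)$. If $R(\lambda)>t$, then $R(\lambda)$ is not a critical value. Proposition \ref{prop standard trick} and the induction hypothesis then give the result.

From now on, assume that
\begin{equation}\label{eqn terminal}
 -t\leq e(\rho)\leq t\qquad\text{for all }\rho\in\cs(\lambda).
\end{equation}
By (\ref{eqn theta}) and (\ref{eqn invariants}), we may also assume $c\epsilon\geq0$. The remaining steps do not use the induction hypothesis. Put $k=|p-q|$.

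\step{Step 2: The case $p=q$.}
Here $\epsilon=-\frac14$, $c\leq0$ and $t=-c-\frac12$. So $e(\nu^{1/2}\mu_2)=t+1$, and $\nu^{1/2}\mu_2\notin\cs(\lambda)$ by (\ref{eqn terminal}). Apply Corollary \ref{cor balanced}.

\step{Step 3: The case $p<q$.}
Here $\epsilon=-\frac k2-\frac14$, $c\leq0$ and $t=-c+\frac k2-\frac12$. Let $\zeta$ and $\widetilde\dd=(N,N,\widetilde\mu_1,\widetilde\mu_2)$ be as in Lemma \ref{lem closed orbit}. The exponents in $\cs(\zeta)$ run from $c-\frac k2+1=-t+\frac12$ to $c+\frac k2$.

By (\ref{eqn terminal}), no element of $\cs(\lambda)$ has exponent $-t-\frac12$. So by Lemma \ref{lem cover}, $\lambda\times\zeta$ is a quotient of a standard module $\widetilde\lambda$. Lemma \ref{lem closed orbit} now gives
\begin{equation}\label{eqn two embeddings}
 \BF_\dd(\lambda)\hookrightarrow\BF_{\widetilde\dd}(\lambda\times\zeta)\hookrightarrow\BF_{\widetilde\dd}(\widetilde\lambda).
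\end{equation}

We have $e(\nu^{1/2}\widetilde\mu_2)=-c+\frac k2+\frac12=t+1$. This exceeds all exponents in $\cs(\lambda)$. Since $c\leq0$, it also exceeds all exponents in $\cs(\zeta)$. Thus $\nu^{1/2}\widetilde\mu_2\notin\cs(\widetilde\lambda)$. By Corollary \ref{cor balanced}, the last space in (\ref{eqn two embeddings}) has dimension at most one.

\step{Step 4: The case $p>q$.}
Here $\epsilon=\frac k2-\frac14$, $c\geq0$ and $t=c+\frac k2-1$. Take $\zeta$ and $\widetilde\dd$ from Lemma \ref{lem closed orbit}. The smallest exponent in $\cs(\zeta)$ is $-c-\frac{k-1}2=-t-\frac12$. By (\ref{eqn terminal}), Lemma \ref{lem cover} applies, and we again obtain (\ref{eqn two embeddings}).

Now $e(\nu^{-1/2}\widetilde\mu_2)=-c-\frac k2-\frac12=-t-\frac32$. This is smaller than all exponents in $\cs(\widetilde\lambda)$. Corollary \ref{cor balanced} completes the proof.
\end{proof}

\section{Non-vanishing}\label{s nonvanishing}

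The argument here is an algebraic form of the usual continuation of local zeta integrals, as in \cite{Ma15}.

\begin{proposition}\label{prop nonvanishing}
If $p-q\in\{0,1\}$, then $\BF_\dd(\lambda)\neq0$ for every standard module $\lambda$ of $G_{p+q}$.
\end{proposition}

\begin{proof}
Let $A=\mathbb C[z,z^{-1}]$, and let each general linear group act on $A$ by $g\mapsto z^{\mathrm{val}(\det g)}$. For a representation $\sigma$ of $M(V)$, consider the $A$-modules
\[ \HH_i^\dd(\sigma)=\HH_i\bigl(H\ltimes V_2,\ \sigma\otimes A\otimes(\mu_1\boxtimes\nu^{1/2}\mu_2)^{-1}\bigr). \]
By (H1) and (H2), the proof of Lemma \ref{lem periods}(3) gives $\HH_i^\dd(\Phi^+\sigma)\cong\HH_i^{\dd^{(1)}}(\sigma)$.

Apply this to the layers (\ref{eqn layers Gamma}) of $\Gamma(\lambda)$. Since $p-q\in\{0,1\}$, the shift $\dd^{(n)}$ is defined. By (F2) and the Leibniz rule, $\lambda^{(n)}\cong\mathbb C$. So the subrepresentation with $k=n$ has $\HH_0^\dd\cong A$.

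For $k<n$, the representation $\lambda^{(k)}$ of $G_{n-k}$ has finite length. The scalar matrix given by a uniformizer is annihilated on it by a non-zero polynomial, and acts on $A$ by $z^{n-k}$. By (H2) and (H3), the modules $\HH_i^\dd$ of the $k$-th layer are annihilated by a non-zero element of $A$.

Let $B=\HH_0^\dd(\Gamma(\lambda))$. By the long exact sequence, the kernel and the cokernel of the map $A\to B$ are annihilated by some non-zero $f\in A$. The kernel is therefore zero, and multiplication by $f$ gives a non-zero $A$-linear map $B\to A$. Its image is a non-zero ideal, so it is isomorphic to $A$. Hence $B/(z-1)B\neq0$. The dual of this quotient is $\BF_\dd(\lambda)$.
\end{proof}

\begin{corollary}\label{cor JS nonzero}
For every standard module $\lambda$ of $G_{2N}$ and every character $\eta$, we have $\JS(\lambda,\eta)\neq0$.
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop nonvanishing} with Lemma \ref{lem shalika}(2).
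\end{proof}

This completes the proofs of Theorems \ref{thm main BF}, \ref{thm main linear} and \ref{thm main JS}.

\end{document}
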